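\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\umd}{\overline{\rm mdim}_M}
\newcommand{\lmd}{\underline{\rm mdim}_M}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\GU}{G_K^{\omega,U}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{A short proof of the formulas for the metric mean dimensions of saturated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Abstract.} Ji, Li and Yang determined the Bowen, packing and upper
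capacity metric mean dimensions of saturated sets for homeomorphisms with the
specification property. We give a short, self-contained proof of their formulas.
All the lower bounds come from one random orbit, which traces independent orbit
segments of lengths $1,2,3,\dots$ sampled from the given invariant measures.
No reduction to ergodic measures is needed. Beyond elementary facts, we quote
only Rokhlin's lemma and Kolmogorov's strong law of large numbers.

\quad The argument also shows that the packing formula holds for every compact
connected set of invariant measures, convex or not.}
\end{minipage}
\end{center}

\vskip0.5cm
\tableofcontents

\section{Introduction}

Throughout, a topological dynamical system (TDS) $(X,d,f)$ consists of a compact
metric space $(X,d)$ and a homeomorphism $f$ of $X$. We write $M(X)$ for the space
of Borel probability measures with the weak$^*$ topology, and $M_f(X)$ for the
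subspace of invariant ones. For $x\in X$, let $V_f(x)$ be the set of limit points of
the empirical measures
\[
\Em_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{f^ix},
\]
and let $\omega_f(x)$ be the set of limit points of the sequence $(f^nx)_{n\ge0}$.
The \emph{saturated set} of a non-empty compact connected set $K\subset M_f(X)$,
and its transitive part in an open set $U$, are
\[
G_K=\{x\in X:V_f(x)=K\},\qquad \GU=\{x\in G_K\cap U:\omega_f(x)=X\}.
\]
When $K=\{\mu\}$ we obtain the set $G_\mu$ of generic points of $\mu$.

The entropy of these sets has a long history. Bowen \cite{Bow} proved that
$h^B_{top}(f,G_\mu)=h_\mu(f)$ for ergodic $\mu$. Under specification, Sigmund
\cite{Sig} showed that $G_K$ is never empty. Pfister and Sullivan \cite{PS}
obtained
\[
h^B_{top}(f,G_K)=\inf_{\mu\in K}h_\mu(f)
\]
from the $g$-almost product property and uniform separation; the second hypothesis
is unnecessary for $K=\{\mu\}$ (see also \cite{FLP}). The packing entropy and
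the upper capacity entropy of $G_K$ were studied by Zhou, Chen and Cheng \cite{ZCC}
and by Hou, Tian and Zhang \cite{HTZ}.

When the entropy is infinite, one asks how fast the entropy at scale $\epsilon$
grows as $\epsilon\to0$. This leads to the metric mean dimension of Lindenstrauss
and Weiss \cite{LW} and, for measures, to the Kolmogorov--Sinai $\epsilon$-entropy
\[
h_\mu(\epsilon):=\inf_{\diam(\xi)<\epsilon}h_\mu(f,\xi)
\]
used by Gutman and \'Spiewak \cite{GS}, where $\xi$ runs over finite Borel
partitions. Yuan \cite{Yuan} computed the Bowen metric mean dimension of $G_K$
under the $g$-almost product property, for $K$ lying in the convex hull of finitely
many measures. Under specification, Ji, Li and Yang
\cite[Theorems 1.1--1.4]{JLY} proved the four theorems below, with $K$ assumed
convex in Theorems \ref{thmP} and \ref{thmR}. The purpose of this paper is to
give a simpler proof, which does not need convexity.

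\medskip
\emph{In Theorems \ref{thmP}--\ref{thmUC}, $(X,d,f)$ is a TDS with the specification
property, $K\subset M_f(X)$ is non-empty, compact and connected, and $U\subset X$ is
non-empty and open.}

\begin{thm}\label{thmP}
The packing metric mean dimension satisfies
\[
\umd^P(f,G_K,d)=\umd^P(f,\GU,d)
=\limsup_{\epsilon\to0}\frac{\sup_{\mu\in K}h_\mu(\epsilon)}{|\log\epsilon|}.
\]
\end{thm}

\begin{thm}\label{thmB}
The Bowen metric mean dimension satisfies
\[
\umd^B(f,G_K,d)=\umd^B(f,\GU,d)
=\limsup_{\epsilon\to0}\frac{\inf_{\mu\in K}h_\mu(\epsilon)}{|\log\epsilon|}.
\]
\end{thm}

\begin{thm}\label{thmR}
In terms of the R\'enyi information dimensions of Definition \ref{defR},
\begin{align*}
\lmd^B(f,G_K,d)&=\inf_{\mu\in K}\underline{\rm mrid}^B_\mu(f,K,d),\\
\umd^P(f,G_K,d)&=\sup_{\mu\in K}\overline{\rm mrid}^P_\mu(f,K,d).
\end{align*}
\end{thm}

\begin{thm}\label{thmUC}
The upper capacity metric mean dimension satisfies
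\[
\umd^{UC}(f,G_K,d)=\umd^{UC}(f,\GU,d)=\umd(f,X,d).
\]
\end{thm}

Taking $K=\{\mu\}$ gives the formulas for generic points.

\begin{cor}
If $(X,d,f)$ has the specification property and $\mu\in M_f(X)$, then
$\umd^{UC}(f,G_\mu,d)=\umd(f,X,d)$ and
\[
\umd^B(f,G_\mu,d)=\umd^P(f,G_\mu,d)
=\limsup_{\epsilon\to0}\frac{h_\mu(\epsilon)}{|\log\epsilon|}.
\]
\end{cor}

We prove inequalities at each fixed scale, so Theorems \ref{thmP}, \ref{thmB} and
\ref{thmUC} also hold for the lower dimensions, with $\liminf$ in place of
$\limsup$.

The lower bounds are the main issue. In \cite{JLY}, an invariant measure is first
approximated by rational convex combinations of ergodic measures, with control of
the entropy of an open cover. Birkhoff's theorem and a quoted comparison with
Katok's $\epsilon$-entropy then supply separated sets of typical points. These are
glued in three nested layers into a Moran set, and the construction is adapted to
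each of the three dimensions in turn.

Here we sample the orbit segments from the non-ergodic measures themselves. If $x$
has law $\mu\in M_f(X)$, then $\Em_n(x)$ need not be close to $\mu$, but its
\emph{mean} is exactly $\mu$. Likewise, we show that the \emph{mean} of
$-\log\mu(\overline B_n(x,r))$ is at least $nh_\mu(7r)-\log(n+1)-1$, for every $n$ and
every $\mu$. For independent segments, the law of large numbers turns these two facts
about means into facts about almost every orbit. Since neither fact requires $n$ to
be large in terms of $\mu$, the $j$-th segment can simply have length $j$. This removes the
ergodic decomposition, the ergodic theorem, Katok's entropy and the Moran set, and
one construction serves for all the theorems. We also do not use the
variational principle for metric mean dimension, the existence of generic points
or the density of almost periodic points, all of which are inputs in \cite{JLY}.

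Several ingredients have antecedents. Chains of measures running through $K$ go back
to Sigmund \cite{Sig}. Independent blocks of growing length are a familiar tool in
symbolic spaces; see for instance Johansson, Jordan, \"Oberg and Pollicott
\cite{JJOP}. Lemma \ref{tower} is a quantitative form of the Rokhlin tower argument
that turns a block code into a stationary one, used by Gray, Neuhoff and Ornstein
\cite{GNO} and, for the entropy of covers, by Shapira \cite{Sha}. Proposition
\ref{info} is a finite-time, integrated inequality of Brin--Katok type \cite{BK}; an
asymptotic fixed-scale inequality for ergodic measures was recently proved by Shi
\cite{Shi} by a different method. Our upper bounds follow the block counting of
Bowen \cite{Bow}. None of these results is assumed below.

Section \ref{sec2} contains the definitions, the estimate for the measure of Bowen
balls and a tracing lemma. Section \ref{sec3} proves the four theorems. Section
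\ref{sec4} records two further consequences of the proof.

\section{Preliminaries}\label{sec2}

We use the elementary properties of partition entropy \cite[Chapter 4]{Wal} and two
textbook theorems.

\medskip\noindent
{\bf Rokhlin's lemma} \cite[Chapter 10, \S4]{CFS}. \emph{Let $\mu\in M_f(X)$, not
necessarily ergodic, and let $X_0$ be the set of non-periodic points. For $n\ge1$
and $\gamma>0$ there is a Borel set $F\subset X_0$ such that
$F,fF,\dots,f^{n-1}F$ are disjoint and
$\mu(X_0\setminus\bigcup_{i=0}^{n-1}f^iF)<\gamma$.}

\medskip\noindent
{\bf Kolmogorov's strong law} \cite[Chapter IV, \S3]{Shir}. \emph{If
$Y_1,Y_2,\dots$ are independent, $0<b_j\uparrow\infty$ and
$\sum_j{\rm Var}(Y_j)/b_j^2<\infty$, then
$\sum_{j\le k}(Y_j-\mathbb EY_j)=o(b_k)$ almost surely.}

\medskip
We need only the case $b_j=j^2$, which gives, for independent $Y_j$,
\begin{equation}\label{slln}
\mathbb EY_j^2=O(j^2)\quad\Longrightarrow\quad
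\sum_{j\le k}Y_j=\sum_{j\le k}\mathbb EY_j+o(k^2)\quad\text{almost surely}.
\end{equation}

\subsection{Three types of metric mean dimensions}

Put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, and let
$B_n(x,\epsilon)=\{y:d_n(x,y)<\epsilon\}$ and
$\overline B_n(x,\epsilon)=\{y:d_n(x,y)\le\epsilon\}$. A set is
\emph{$(n,\epsilon)$-separated} if its points have mutual $d_n$-distances greater
than $\epsilon$. Let $s_n(Z,\epsilon)$ be the largest size of such a subset of $Z$.
For $s>0$ define
\[
M(Z,s,\epsilon)=\lim_{N\to\infty}\inf\sum_ie^{-sn_i},\qquad
P(Z,s,\epsilon)=\lim_{N\to\infty}\sup\sum_ie^{-sn_i}.
\]
The infimum is over finite or countable covers of $Z$ by balls
$B_{n_i}(x_i,\epsilon)$ with $n_i\ge N$. The supremum is over finite or countable
disjoint families of balls $\overline B_{n_i}(x_i,\epsilon)$ with $x_i\in Z$ and
$n_i\ge N$. Let $\mathcal P(Z,s,\epsilon)$ be the infimum of
$\sum_iP(Z_i,s,\epsilon)$ over countable covers $\{Z_i\}$ of $Z$. Set
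\begin{align*}
h^{UC}_{top}(f,Z,\epsilon)&=\limsup_{n\to\infty}\tfrac1n\log s_n(Z,\epsilon),\\
h^B_{top}(f,Z,\epsilon)&=\inf\{s>0:M(Z,s,\epsilon)=0\},\\
h^P_{top}(f,Z,\epsilon)&=\inf\{s>0:\mathcal P(Z,s,\epsilon)=0\}.
\end{align*}
All three quantities are monotone in $Z$.

\begin{defn}
For $S\in\{UC,B,P\}$, the corresponding upper metric mean dimension of $Z$ is
\[
\umd^S(f,Z,d)=\limsup_{\epsilon\to0}\frac{h^S_{top}(f,Z,\epsilon)}{|\log\epsilon|}.
\]
The lower one, $\lmd^S(f,Z,d)$, is defined with $\liminf$. We write $\umd(f,X,d)$
for $\umd^{UC}(f,X,d)$.
\end{defn}

The next lemma is the usual entropy distribution principle (cf.\ \cite{TV,FH}). We
state it for outer measures, so that tracing points need not be chosen measurably.

\begin{lem}\label{mass}
Let $\rho$ be an outer measure on $X$, let $\rho(Z)>0$, and let
$\mathcal N\subset\mathbb N$ be infinite. Suppose that
\[
\liminf_{N\in\mathcal N,\ N\to\infty}-\frac1N\log\rho(\overline B_N(z,2\epsilon))\ge h
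\quad\text{for all }z\in Z.
\]
Then $h^P_{top}(f,Z,\epsilon)\ge h$. If $\mathcal N=\mathbb N$, then also
$h^B_{top}(f,Z,\epsilon)\ge h$.
\end{lem}

\begin{proof}
Let $0<s<h$. Then $Z$ is the union of the sets
\[
Z^{(p)}=\{z\in Z:\rho(\overline B_N(z,2\epsilon))\le e^{-sN}
\text{ for all }N\in\mathcal N,\ N\ge p\}.
\]
If $Z\subset\bigcup_iZ_i$, some $E=Z_i\cap Z^{(p)}$ has $\rho(E)>0$. For
$N\in\mathcal N$ with $N\ge p$, take a maximal $(N,2\epsilon)$-separated subset of $E$.
The closed $d_N$-balls of radius $2\epsilon$ about its points cover $E$, so it has
at least $\rho(E)e^{sN}$ points. Those of radius $\epsilon$ are disjoint. Hence
$P(Z_i,s',\epsilon)=\infty$ for $s'<s$, which proves the first claim.

If $\mathcal N=\mathbb N$, fix $p$ with $\rho(Z^{(p)})>0$. A ball $B_N(y,\epsilon)$ with
$N\ge p$ that contains some $z\in Z^{(p)}$ lies in $\overline B_N(z,2\epsilon)$, so its
$\rho$-measure is at most $e^{-sN}$. Thus $M(Z,s,\epsilon)\ge\rho(Z^{(p)})>0$.
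\end{proof}

\subsection{Measure-theoretic \texorpdfstring{$\epsilon$}{epsilon}-entropy of invariant measures}

In this subsection we bound $h_\mu(\epsilon)$ in terms of the measures of Bowen balls
of a single order $n$. All partitions are finite and Borel, and
$\xi^n=\bigvee_{i=0}^{n-1}f^{-i}\xi$. Let $L(\epsilon)$ be the least number of atoms in a
partition of diameter less than $\epsilon$. Note that
$0\le h_\mu(\epsilon)\le\log L(\epsilon)$.

\begin{lem}\label{tower}
If $\mu\in M_f(X)$ and the atoms of a partition $\eta$ have $d_n$-diameter less than
$\epsilon$, then
\[
n\,h_\mu(\epsilon)\le H_\mu(\eta)+\log(n+1)+1.
\]
\end{lem}

\begin{proof}
Write $\psi(t)=-t\log t$. For a Borel set $E$, let $\eta_E$ be the partition
consisting of $X\setminus E$ and the sets $A\cap E$, $A\in\eta$. Given $\gamma>0$, take
$F$ from Rokhlin's lemma. Joining $\eta$ with the partition into the $n$ levels of
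the tower and the rest of $X$, we get
\[
\sum_{i=0}^{n-1}\sum_{A\in\eta}\psi(\mu(A\cap f^iF))\le H_\mu(\eta)+\log(n+1).
\]
Each level $f^iF$ also satisfies the conclusion of Rokhlin's lemma, so we may
replace $F$ by the level with the smallest inner sum. Since
$\psi(1-\mu(F))\le\mu(F)\le1/n$, this gives
\begin{equation}\label{base}
nH_\mu(\eta_F)\le H_\mu(\eta)+\log(n+1)+1.
\end{equation}

Let $Q=\{x:f^qx=x\}$, where $q$ is a factorial so large that the set
$R=X\setminus(Q\cup\bigcup_{i=0}^{n-1}f^iF)$ has measure less than $2\gamma$. Put
\[
\xi=\eta_Q\vee\eta_R\vee\bigvee_{i=0}^{n-1}f^i\eta_F .
\]
Every point lies in $Q$, in $R$ or in a level of the tower. So every atom of $\xi$
lies in some $f^iA$ with $A\in\eta$ and $0\le i<n$, and $\diam(\xi)<\epsilon$. Also
$h_\mu(f,\eta_Q)=0$, because $f^{-q}\eta_Q=\eta_Q$. Therefore
\[
h_\mu(\epsilon)\le h_\mu(f,\xi)\le h_\mu(f,\eta_R)+h_\mu(f,\eta_F)
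\le H_\mu(\eta_R)+H_\mu(\eta_F).
\]
The partition $\eta_R$ has at most $\#\eta+1$ atoms, one of which has measure greater than
$1-2\gamma$. Hence $H_\mu(\eta_R)\to0$ as $\gamma\to0$, and \eqref{base} completes the proof.
\end{proof}

\begin{prop}\label{info}
Let $\mu\in M_f(X)$, $n\ge1$, $r>0$ and $I(x)=-\log\mu(\overline B_n(x,r))$. Then
\[
\int I\dif\mu\ge n\,h_\mu(7r)-\log(n+1)-1
\qquad\text{and}\qquad
\int I^2\dif\mu\le 2L(r)\,n^2.
\]
\end{prop}

\begin{proof}
The function $x\mapsto\mu(\overline B_n(x,r))$ is upper semicontinuous, which allows a
greedy choice as in Vitali's covering lemma. Put $X_1=X$. As long as the compact set
$X_i$ is non-empty, let $q_i$ be the maximum of this function on $X_i$, attained at
$y_i\in X_i$, and put
\[
A_i=X_i\cap B_n(y_i,3r),\qquad X_{i+1}=X_i\setminus A_i.
\]
The points $y_i$ have mutual $d_n$-distances at least $3r$. So the process stops,
and the balls $\overline B_n(y_i,r)$ are disjoint, whence $\sum_iq_i\le1$. The partition
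$\eta=\{A_i\}$ has $d_n$-diameter less than $7r$, and $I\ge-\log q_i$ on $A_i$. By
concavity of the logarithm,
\[
H_\mu(\eta)\le-\sum_i\mu(A_i)\log q_i\le\int I\dif\mu .
\]
Lemma \ref{tower} now gives the first inequality.

Next let $\xi$ have diameter less than $r$ and $L(r)$ atoms. The ball
$\overline B_n(x,r)$ contains the atom of $\xi^n$ at $x$, so
$\int e^I\dif\mu\le L(r)^n$. Jensen's inequality gives $\int e^{I/n}\dif\mu\le L(r)$, and
the second inequality follows from $t^2\le2e^t$ for $t\ge0$.
\end{proof}

\subsection{Specification property of TDSs}

We say that $z$ \emph{$\delta$-traces the segment $(y,\ell)$ from time $t$} if
$d_\ell(f^tz,y)<\delta$.

\begin{defn}\label{spec}
A TDS has the \emph{specification property} if each $\delta>0$ admits a positive
integer $m(\delta)$ such that the following holds. Given finitely many segments
$(y_j,\ell_j)$ and times $t_j\ge0$ with $t_{j+1}\ge t_j+\ell_j+m(\delta)$, some point
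$\delta$-traces every $(y_j,\ell_j)$ from time $t_j$.
\end{defn}

A standard limiting argument gives one schedule on which any two infinite sequences
can be traced with increasing precision.

\begin{lem}\label{trace}
Assume the specification property and let $\delta>0$. There are numbers
$\delta_j\in(0,\delta]$ and integers $0=u_1<t_1<u_2<t_2<\cdots$ with
\[
\delta_j\to0,\qquad t_j+j\le u_{j+1},\qquad t_j\sim j^2/2,
\]
such that for any sequences $(a_j)$ and $(x_j)$ in $X$, some $z\in X$ satisfies
\begin{equation}\label{tr}
d(f^{u_j}z,a_j)\le\delta_j\quad\text{and}\quad d_j(f^{t_j}z,x_j)\le\delta_j
\qquad\text{for all }j\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $m_i=m(2^{-i}\delta)$, and choose $1=k_1<k_2<\cdots$ with $k_i\ge im_i$ for $i\ge2$.
The indices $k_i\le j<k_{i+1}$ form \emph{stage $i$}; for these, put $g_j=m_i$ and
$\delta_j=2^{1-i}\delta$. Define
\[
u_1=0,\qquad t_j=u_j+1+g_j,\qquad u_{j+1}=t_j+j+g_{j+1}.
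\]
Since $g_j=o(j)$, we have $t_{j+1}-t_j\sim j$ and so $t_j\sim j^2/2$.

By specification, choose inductively a point $z_i$ that $2^{-i}\delta$-traces $(a_j,1)$
from time $u_j$ and $(x_j,j)$ from time $t_j$ for all $j$ in stage $i$ and, if $i>1$,
also the orbit of $z_{i-1}$ from time $0$ to the end of the last segment of stage
$i-1$. For $l\ge i$, the point $z_l$ traces the segments of stage $i$ with error at
most $\sum_{p\ge i}2^{-p}\delta=2^{1-i}\delta$. Any limit point $z$ of $(z_l)$
satisfies \eqref{tr}.
\end{proof}

\section{Proofs of main results}\label{sec3}

In this section $(X,d,f)$, $K$ and $U$ are as in the theorems, and $\epsilon>0$.

\subsection{Packing metric mean dimension of saturated sets}

\subsubsection{Upper bound}

The following lemma gives the upper bounds in both Theorem \ref{thmP} and
Theorem \ref{thmB}.

\begin{lem}\label{count}
Let $\mu\in M_f(X)$ and $s>h_\mu(\epsilon)$. There are an open neighborhood
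$W\subset M(X)$ of $\mu$ and a constant $C$ such that, for every $N$, the set
$\{x:\Em_N(x)\in W\}$ is covered by at most $Ce^{sN}$ sets of $d_N$-diameter less
than $\epsilon$.
\end{lem}

\begin{proof}
Choose $\xi$ and $n$ with $\diam(\xi)<\epsilon$ and $H_\mu(\xi^n)<ns$. Enlarge the atoms
$A_1,\dots,A_b$ of $\xi^n$ to open sets $O_1,\dots,O_b$ of $d_n$-diameter less than
$\epsilon$. By perturbing $(\mu(A_l))_l$, find a strictly positive probability vector
$(q_l)$ with $-\sum_l\mu(A_l)\log q_l<ns$. The function
\[
\varphi(x)=\min\{-\log q_l:x\in O_l\}
\]
is bounded and upper semicontinuous, so $W=\{\nu:\int\varphi\dif\nu<ns\}$ is open. It
contains $\mu$, since $\varphi\le-\log q_l$ on $A_l$.

Split $\{0,\dots,N-1\}$ into its $n$ residue classes modulo $n$. If $\Em_N(x)\in W$,
then one class $J$ has $\sum_{t\in J}\varphi(f^tx)<sN$. Hence $x$ lies in a set
\[
O_l\cap\bigcap_{t\in J}f^{-t}O_{l_t}\qquad\text{with}\quad\prod_{t\in J}q_{l_t}>e^{-sN}.
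\]
Such a set has $d_N$-diameter less than $\epsilon$, because $[0,n)$ and the intervals
$[t,t+n)$, $t\in J$, cover $[0,N)$. For each $J$, the products $\prod_{t\in J}q_{l_t}$
over all words $(l_t)$ sum to $1$, so at most $e^{sN}$ words occur. Take $C=nb$.
\end{proof}

Let $s'>s>\sup_{\mu\in K}h_\mu(\epsilon)$. By compactness, the conclusion of Lemma
\ref{count} holds for some open $W\supset K$ and some $C$. The sets
\[
Z_p=\{x:\Em_N(x)\in W\text{ for all }N\ge p\},\qquad p\ge1,
\]
cover $G_K$. The centers of disjoint balls $\overline B_N(x,\epsilon)$ are
$(N,\epsilon)$-separated. So a disjoint family centered in $Z_p$ contains at most
$Ce^{sN}$ balls of each order $N\ge p$. As $\sum_NCe^{(s-s')N}$ converges,
$P(Z_p,s',\epsilon)=0$ for all $p$. Therefore
\begin{equation}\label{upP}
h^P_{top}(f,G_K,\epsilon)\le\sup_{\mu\in K}h_\mu(\epsilon).
\end{equation}

\subsubsection{Lower bound}

All three lower bounds will follow from the next proposition.

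\begin{prop}\label{main}
For each $\mu^*\in K$ there are an outer measure $\rho$ on $X$, a set $Z\subset\GU$ with
$\rho(Z)=1$, and an infinite set $\mathcal N\subset\mathbb N$ such that every $z\in Z$
satisfies
\begin{align}
\liminf_{N\to\infty}-\frac1N\log\rho(\overline B_N(z,2\epsilon))
&\ge\inf_{\mu\in K}h_\mu(21\epsilon),\label{all}\\
\liminf_{N\in\mathcal N,\ N\to\infty}-\frac1N\log\rho(\overline B_N(z,2\epsilon))
&\ge h_{\mu^*}(21\epsilon).\label{some}
\end{align}
\end{prop}

\begin{proof}
Let $(\phi_l)_{l\ge1}$ be dense among the continuous functions $X\to[0,1]$. The metric
$D(\mu,\nu)=\sum_l2^{-l}|\int\phi_l\dif\mu-\int\phi_l\dif\nu|$ induces the weak$^*$
topology, is at most $1$, and is convex in each variable. Write
$S_n\phi=\sum_{i=0}^{n-1}\phi\circ f^i$ and $T_k=1+2+\dots+k$.

\medskip
{\bf Step 1. Choose the measures.}
Since $K$ is compact and connected, for each $p\ge1$ there is a finite sequence in $K$
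that starts and ends at $\mu^*$, has steps shorter than $1/p$, and is $1/p$-dense in
$K$. Concatenate these into a sequence $(\alpha_i)_{i\ge1}$. Its set of limit points is
$K$, it takes the value $\mu^*$ infinitely often, and $D(\alpha_{i-1},\alpha_i)\to0$. Put
\[
\mu_j=\alpha_i\quad\text{for }i!\le j<(i+1)!,\qquad
\bar\mu_k=\frac1{T_k}\sum_{j\le k}j\mu_j .
\]
For $i\ge2$ and $i!\le k<(i+1)!$, convexity gives
\[
D(\bar\mu_k,\alpha_i)\le T_{(i-1)!}/T_{i!}+D(\alpha_{i-1},\alpha_i),
\]
which tends to $0$ as $i\to\infty$. So the set of limit points of $(\bar\mu_k)$ is
also $K$.

\medskip
{\bf Step 2. Construct the random orbit.}
Fix a sequence $(a_j)$ with $a_1\in U$ that has every point of $X$ as a limit point.
Choose $0<\delta\le\epsilon/2$ with $\overline B_1(a_1,\delta)\subset U$, and apply Lemma
\ref{trace}. For each $\bx=(x_j)\in X^{\mathbb N}$, pick a point $z=\pi(\bx)$ satisfying
\eqref{tr}. The first inequality in \eqref{tr} gives $z\in U$ and $\omega_f(z)=X$.

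Equip $X^{\mathbb N}$ with the product measure $\mathbb P=\mu_1\times\mu_2\times\cdots$,
and let $\mathbb P^*$ be the associated outer measure. Define
\[
\rho(A)=\mathbb P^*(\pi^{-1}A),\qquad I_j(x)=-\log\mu_j(\overline B_j(x,3\epsilon)).
\]
Apply \eqref{slln} to $Y_j=S_j\phi_l(x_j)$, which lies in $[0,j]$ and has mean
$j\int\phi_l\dif\mu_j$ by invariance. Apply it also to $Y_j=I_j(x_j)$, whose first two
moments are estimated in Proposition \ref{info}. We obtain a set $\Omega$ with
$\mathbb P(\Omega)=1$ on which
\begin{align}
\sum_{j\le k}S_j\phi_l(x_j)&=T_k\int\phi_l\dif\bar\mu_k+o(k^2)
\quad\text{for every }l,\label{lln1}\\
\sum_{j\le k}I_j(x_j)&\ge\sum_{j\le k}j\,h_{\mu_j}(21\epsilon)-o(k^2).\label{lln2}
\end{align}
Let $Z=\pi(\Omega)$, so that $\rho(Z)=1$.

From now on fix $\bx\in\Omega$ and $z=\pi(\bx)$. For large $N$, let $k=k(N)$ be the
largest integer with $t_k+k\le N$. The intervals $[t_j,t_j+j)$, $j\le k$, are disjoint
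subsets of $[0,N)$ of total length $T_k$. Since $t_k\le N<t_{k+1}+k+1$, we have
$N\sim k^2/2\sim T_k$.

\medskip
{\bf Step 3. Identify the limit measures.}
By \eqref{tr}, for each $l$,
\[
\Big|S_N\phi_l(z)-\sum_{j\le k}S_j\phi_l(x_j)\Big|
\le N-T_k+\sum_{j\le k}j\max_{d(y,y')\le\delta_j}|\phi_l(y)-\phi_l(y')|=o(k^2).
\]
Together with \eqref{lln1}, this gives $D(\Em_N(z),\bar\mu_{k(N)})\to0$. As $k(N)$ tends
to infinity and takes every large value, Step 1 yields $V_f(z)=K$. Hence
$Z\subset\GU$.

\medskip
{\bf Step 4. Estimate the measure of Bowen balls.}
If $\pi(\bx')\in\overline B_N(z,2\epsilon)$, then \eqref{tr} gives
$d_j(x_j,x_j')\le2\epsilon+2\delta\le3\epsilon$ for all $j\le k$. Consequently
\[
\rho(\overline B_N(z,2\epsilon))\le\prod_{j\le k}\mu_j(\overline B_j(x_j,3\epsilon))
=\exp\Big(-\sum_{j\le k}I_j(x_j)\Big).
\]
The numbers $h_{\mu_j}(21\epsilon)$ are bounded, so \eqref{lln2} implies
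\[
-\frac1N\log\rho(\overline B_N(z,2\epsilon))
\ge\sum_{j\le k}\frac{j}{T_k}\,h_{\mu_j}(21\epsilon)-o(1).
\]
The weights $j/T_k$ sum to $1$, which proves \eqref{all}. For $k=(i+1)!-1$, the total
weight of the indices $j\ge i!$ tends to $1$ as $i\to\infty$. Hence \eqref{some} holds
with $\mathcal N=\{t_k+k: k=(i+1)!-1,\ \alpha_i=\mu^*\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Apply Lemma \ref{mass} to \eqref{some} for each $\mu^*\in K$. With \eqref{upP}, we get
\begin{equation}\label{scaleP}
\sup_{\mu\in K}h_\mu(21\epsilon)\le h^P_{top}(f,\GU,\epsilon)
\le h^P_{top}(f,G_K,\epsilon)\le\sup_{\mu\in K}h_\mu(\epsilon).
\end{equation}
Divide by $|\log\epsilon|$ and let $\epsilon\to0$, noting that
$|\log(21\epsilon)|/|\log\epsilon|\to1$.
\end{proof}

\subsection{Bowen metric mean dimension of saturated sets}

\subsubsection{Upper bound}

Let $\mu\in K$ and $s'>s>h_\mu(\epsilon)$, and take $W$ and $C$ from Lemma \ref{count}.
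Every $x\in G_K$ has $\Em_N(x)\in W$ for infinitely many $N$. So, for any $p$, we can
cover $G_K$ using at most $Ce^{sN}$ balls $B_N(\cdot,\epsilon)$ of each order $N\ge p$.
As $\sum_NCe^{(s-s')N}$ converges, $M(G_K,s',\epsilon)=0$. Therefore
\begin{equation}\label{upB}
h^B_{top}(f,G_K,\epsilon)\le\inf_{\mu\in K}h_\mu(\epsilon).
\end{equation}

\subsubsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Lemma \ref{mass} to \eqref{all}. With \eqref{upB}, we get
\begin{equation}\label{scaleB}
\inf_{\mu\in K}h_\mu(21\epsilon)\le h^B_{top}(f,\GU,\epsilon)
\le h^B_{top}(f,G_K,\epsilon)\le\inf_{\mu\in K}h_\mu(\epsilon).
\end{equation}
Divide by $|\log\epsilon|$ and let $\epsilon\to0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmR}}

The definition and the compactness argument here are those of \cite{JLY}.

\begin{defn}\label{defR}
For $\mu\in K$, put
\begin{align*}
\underline{\rm mrid}^B_\mu(f,K,d)
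&=\inf_{(\mu_\epsilon)}\liminf_{\epsilon\to0}\frac{h_{\mu_\epsilon}(\epsilon)}{|\log\epsilon|},\\
\overline{\rm mrid}^P_\mu(f,K,d)
&=\sup_{(\mu_\epsilon)}\limsup_{\epsilon\to0}\frac{h_{\mu_\epsilon}(\epsilon)}{|\log\epsilon|},
\end{align*}
where $(\mu_\epsilon)_{\epsilon>0}$ runs over the families in $K$ that converge to $\mu$
as $\epsilon\to0$.
\end{defn}

Let $\Lambda=\lmd^B(f,G_K,d)$. By \eqref{scaleB},
\[
\Lambda=\liminf_{\epsilon\to0}\inf_{\nu\in K}\frac{h_\nu(\epsilon)}{|\log\epsilon|},
\]
so $\underline{\rm mrid}^B_\mu(f,K,d)\ge\Lambda$ for all $\mu\in K$. Conversely, choose a
strictly decreasing sequence $\epsilon_l\to0$ and measures $\nu_l\in K$ with
$h_{\nu_l}(\epsilon_l)/|\log\epsilon_l|\to\Lambda$ in $[0,\infty]$. After passing to a
subsequence, $\nu_l\to\mu\in K$. Let $\mu_{\epsilon_l}=\nu_l$, and let $\mu_\epsilon=\mu$ for
all other $\epsilon$. This family shows that $\underline{\rm mrid}^B_\mu(f,K,d)\le\Lambda$.
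The packing formula follows from \eqref{scaleP} by the same argument, with $\sup$
and $\limsup$ in place of $\inf$ and $\liminf$ and the inequalities reversed. \qed

\subsection{Upper capacity metric mean dimension of saturated sets}

\begin{proof}[Proof of Theorem \ref{thmUC}]
By Proposition \ref{main}, $G_K^{\omega,V}\ne\emptyset$ for every non-empty open set
$V$. Thus $\GU$ is dense in $U$. Fix $a\in U$ and $0<\delta\le\epsilon$ with
$B_1(a,\delta)\subset U$, and let $t=1+m(\delta)$.

Let $E\subset X$ be $(n,3\epsilon)$-separated. For each $y\in E$, the open set
$U\cap f^{-t}B_n(y,\delta)$ is non-empty by specification, so it contains a point of
$\GU$. These points are $(n+t,\epsilon)$-separated. Hence
$s_{n+t}(\GU,\epsilon)\ge s_n(X,3\epsilon)$, and
\[
h^{UC}_{top}(f,X,3\epsilon)\le h^{UC}_{top}(f,\GU,\epsilon)
\le h^{UC}_{top}(f,G_K,\epsilon)\le h^{UC}_{top}(f,X,\epsilon).
\]
Divide by $|\log\epsilon|$ and let $\epsilon\to0$.
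\end{proof}

\section{Applications}\label{sec4}

\subsection{Topological entropy of saturated sets}

The Bowen and packing entropies of a set are the limits of the corresponding
$\epsilon$-entropies as $\epsilon\to0$. Also, $h_\mu(\epsilon)$ increases to $h_\mu(f)$,
because $h_\mu(f,\xi_n)\to h_\mu(f)$ whenever $\diam(\xi_n)\to0$
\cite[Theorem 8.3]{Wal}. So under specification, \eqref{scaleP} and \eqref{scaleB} give
\[
h^P_{top}(f,G_K)=\sup_{\mu\in K}h_\mu(f),\qquad
h^B_{top}(f,G_K)=\lim_{\epsilon\to0}\inf_{\mu\in K}h_\mu(\epsilon).
\]
In particular, $h^B_{top}(f,G_\mu)=h_\mu(f)$ for all $\mu\in M_f(X)$. For homeomorphisms
with specification, this recovers the packing formula of \cite{ZCC,HTZ} and the
formula for generic points of \cite{PS,FLP}.

\subsection{Specification with sublinear gaps}

Ji, Li and Yang leave open whether their formulas survive under weaker forms of
specification. Our proof covers one such form. Suppose that the gap $m(\delta)$ in
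Definition \ref{spec} is replaced by $m(\delta,\ell_{j+1})$, where $m(\delta,\ell)$ is
non-decreasing in $\ell$ and $m(\delta,\ell)/\ell\to0$ as $\ell\to\infty$. Specification
was used in only two places. In Lemma \ref{trace}, take $g_j=m(2^{-i}\delta,j)$ in stage
$i$, and for $i\ge2$ choose $k_i$ so that $m(2^{-i}\delta,j)\le j/i$ for all $j\ge k_i$. In
the proof of Theorem \ref{thmUC}, take $t=1+m(\delta,n)=o(n)$. Nothing else changes,
so Theorems \ref{thmP}--\ref{thmUC} hold for these systems as well.

\end{document}
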